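# Valley-polarized ground states of dipolar fermions in a strained optical lattice at arbitrary system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dipolar fermions in the zeroth Landau levels of a strained honeycomb lattice, whose two valleys feel opposite pseudomagnetic fields. Exact diagonalization of small systems has indicated valley-polarized fractional quantum Hall ground states. We prove that every ground state is fully valley-polarized, at any system size, once the ratio $a/l_B$ of the lattice cutoff to the magnetic length is below a threshold that depends only on the filling factor. Placing $N_{\min}$ particles in the other valley costs at least a constant times $L+\sqrt{N_{\min}L}$, where $L=\ln(l_B/a)$. The logarithm is optimal for a single flipped particle. We also treat the model in which only the leading intra-valley pseudopotential is kept. Using recent single-valley theorems, we show that its only ground states at filling $1/3$ are the two Laughlin states, with a size-independent gap, for inter-valley contact repulsion of any strength.

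## I. INTRODUCTION

A fractional quantum Hall (FQH) liquid is an incompressible state that interactions select from a partially filled Landau level [1,2]. Its chirality is normally imposed by a magnetic field. In a time-reversal-symmetric system, Landau levels instead occur in pairs of opposite chirality. A Laughlin ground state then requires that all particles choose the same member of the pair, and that the liquid they form there is gapped.

Strained honeycomb lattices provide such a pair, one level at each valley. Tian, Endres, and Pekker [3] proposed a static optical lattice of this type, and Fujita, Nakagawa, Ashida, and Furukawa [4] studied dipolar fermions in it by exact diagonalization. They found full valley polarization at all fillings on the small spheres they examined, and identified Laughlin and composite-fermion states in the polarized sector. Their conclusion that the lowest excitation at filling $1/3$ is also polarized rests on a comparison with a five-particle system.

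Whether polarization survives in large systems is a delicate question. Separating the valleys into domains removes the short-range inter-valley repulsion in the bulk, so the competing states can have the same energy per particle. Polarized, phase-separated, and valley-symmetric topological states have all been reported in related models [5–8]. Exact results on polarization are available at integer filling, where the polarized state is a Slater determinant [9,10]. To our knowledge, none has been obtained in the thermodynamic limit at fractional filling. For a single Landau level, a uniform gap of the leading-pseudopotential Hamiltonian was recently proved [11], its value was improved [12], and its stability was established [13]. These theorems do not address a second valley.

In this paper, we prove valley polarization for the dipolar model of Ref. [4] at every fixed filling and sufficiently small $a/l_B$, uniformly in the system size. The proof requires no knowledge of the polarized ground state. It also yields a growing energy cost for valley domains and the order of magnitude of the valley-flip gap. Together with Refs. [11–13], it gives a time-reversal-symmetric Hamiltonian with gapped, spontaneously polarized Laughlin ground states.

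The underlying idea is that of Ruelle's Peierls argument for the classical Widom–Rowlinson mixture [14]: relabel a domain, and fill the empty corridor around it. Segregation has also been proved for a quantum mixture with Boltzmann statistics [15] and for the Falicov–Kimball model [16]. The new obstacle here is that relabeling a valley is antiunitary, so it cannot be applied to one part of an entangled state. We remove this entanglement at a cost proportional to the length of the domain wall, despite the $r^{-3}$ tail of the interaction.

The paper proceeds as follows. In Sec. II, we define the model and state the results. In Sec. III, we rewrite it in terms of lattice fermions. In Sec. IV, we bound the energy of a domain wall. In Sec. V, we apply the bound to the dipolar and Laughlin problems, and in Sec. VI we summarize. Appendices A and B contain the estimates on pseudopotentials and localized orbitals.

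## II. DIPOLAR FERMIONS IN OPPOSITE PSEUDOMAGNETIC FIELDS

### A. Hamiltonian

We use the spherical zeroth-Landau-level model of Ref. [4] and set $l_B=1$. Each valley has $N_\phi\ge2$ orbitals on a sphere of radius $R=\sqrt{N_\phi/2}$. The orbitals of one valley span a lowest Landau level $\mathfrak h$ of spin $q/2$, where $q=N_\phi-1$. Those of the other span the complex-conjugate space $\bar{\mathfrak h}$. All distances $r=|x-y|$ are chord distances. The Hamiltonian is

$$
H=\sum_{i<j\in+}v_{ij}+\sum_{i<j\in-}\bar v_{ij}+\sum_{i\in+,\;j\in-}u_{ij},\tag{1}
$$

with all interactions projected to these levels. In units of the dipolar energy at distance $l_B$, the dipolar model is

$$
v=r^{-3},\qquad u=r^{-3}\,\theta(r-a).\tag{2}
$$

Antisymmetry makes $v$ finite without a cutoff.

We treat the larger class

$$
v=\lambda r^{-3}+(1-\lambda)P^{(1)},\qquad u\ge\lambda W+g\Delta,\qquad 0\le\lambda\le1 .\tag{3}
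$$

Here $P^{(1)}$ projects a pair onto relative angular momentum one [17], $W=r^{-3}\theta(r-1)$, and $\Delta=2\pi\delta^{(2)}(x-y)$ is the contact interaction. The inequality is between operators on $\mathfrak h\otimes\bar{\mathfrak h}$. Appendix A shows that, for $a<1$, Eq. (2) belongs to this class with $\lambda=1$ and $g=1/a-3/2$. So does the regularization used numerically in Ref. [4].

The valley populations $N_\pm$ are conserved. We denote the lowest energy in a sector by $E(N_+,N_-)$, and write

$$
E(m)=E(m,0),\qquad N=N_++N_-,\qquad N_{\min}=\min(N_+,N_-),\qquad \nu=N/N_\phi .
$$

Our $\nu$ is the $\tilde\nu$ of Ref. [4]. We assume $2\le N\le N_\phi$. In the dipolar model, particle-hole conjugation gives the corresponding statements for $N>N_\phi$.

### B. Results

The general result states that a positive pressure in the polarized sector, together with strong contact repulsion, enforces polarization. All constants in the three theorems are positive and absolute.

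**Theorem 1.** *Consider the model (3), and let $0<\mu\le1$ satisfy*

$$
E(m)\ge E(N)+\mu(m-N)\qquad(N\le m\le N_\phi).\tag{4}
$$

*If $\ln g\ge C_0\mu^{-10/3}$, every sector with $N_{\min}\ge1$ obeys*

$$
E(N_+,N_-)-E(N)\ge c_0\mu^{5/3}\left[\ln g+\sqrt{N_{\min}\ln g}\right].\tag{5}
$$

Condition (4) can be verified in both cases of interest.

**Theorem 2.** *Consider the dipolar model (2), and put $L=\ln(1/a)$. If $L\ge C_1\nu^{-5}$, every sector with $N_{\min}\ge1$ obeys*

$$
E(N_+,N_-)-E(N)\ge c_1\nu^{5/2}\left[L+\sqrt{N_{\min}L}\right].\tag{6}
$$

*Conversely, if $a\le1/2$ and $N+5L\le N_\phi$, then*

$$
E(N-1,1)-E(N)\le C_1L.\tag{7}
$$

**Theorem 3.** *Consider the model (3) with $\lambda=0$, any $g>0$, $N_\phi=3N-2$, and $N\ge N_0$. The $N$-particle ground space is spanned by the two valley-polarized Laughlin states. The gap $\Delta_{1/3}$ above it, taken over all valley populations, and the sector energies satisfy*

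$$
\Delta_{1/3}\ge\tfrac15\min\{1,g/g_0\},\qquad
E(N_+,N_-)\ge c_2\min\{1,g/g_0\}\sqrt{N_{\min}} .\tag{8}
$$

Below, $C,c,\kappa$ denote positive absolute constants that may change from line to line.

## III. LATTICE REPRESENTATION

### A. Localized orbitals

To obtain bounded local occupation numbers, we embed each Landau level in an auxiliary lattice. This use of an overcomplete set of localized orbitals follows Refs. [13,18].

In Appendix B we construct a set $\Lambda$ of sites on the sphere, with spacing of order one, and orbitals $f_x\in\mathfrak h$ such that

$$
\sum_{x\in\Lambda}|f_x\rangle\langle f_x|=1,\qquad |f_x(s)|\le Ce^{-\kappa|x-s|},\qquad \|f_x\|\ge c .\tag{9}
$$

The map $\varphi\mapsto(\langle f_x|\varphi\rangle)_x$ embeds $\mathfrak h$ isometrically in $\ell^2(\Lambda)$. We call its image the band. The band projector $P_{xy}=\langle f_x|f_y\rangle$ decays exponentially. For the other valley we use $\bar f_x$. Operators on the band are extended by zero. Lattice fermions are denoted by $\psi_x$, and $n_x=\psi_x^\dagger\psi_x$.

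Let $D_{xy}=1+|x-y|$. We say that a two-particle operator $k$ is of *class $p$* if

$$
|k(x,y;x',y')|\le CD_{xy}^{-p}\,e^{-\kappa(|x-x'|+|y-y'|)} .\tag{10}
$$

This property is preserved by taking adjoints and by multiplying with $\Pi=P\otimes P$. The Cauchy–Schwarz inequality bounds $|\langle\psi_x^\dagger\psi_y^\dagger\psi_{y'}\psi_{x'}\rangle|$ by $\frac12\langle n_xn_y+n_{x'}n_{y'}\rangle$. Therefore, for any set $\mathcal S$ of pairs of distinct sites,

$$
\sum_{(x,y),(x',y')\in\mathcal S}\left|k(x,y;x',y')\,\langle\psi_x^\dagger\psi_y^\dagger\psi_{y'}\psi_{x'}\rangle\right|
\le C\sum_{(x,y)\in\mathcal S}D_{xy}^{-p}\langle n_xn_y\rangle .\tag{11}
$$

The same bound holds for pairs with one particle in each valley, where the two sites may coincide.

### B. Intra-valley interaction

Let $V^0_{xy}=\lambda D_{xy}^{-3}$, regarded as a diagonal two-particle operator. The mean value theorem gives, for any four points,

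$$
|V^0_{xy}-V^0_{st}|\le CD_{xy}^{-4}\,(1+|x-s|+|y-t|)^5 .\tag{12}
$$

Also, $\lambda W(s,t)-V^0_{st}=O(D_{st}^{-4})$. We may thus replace $\lambda W(s,t)$ by $V^0_{xy}$ in its matrix element between $f_x\otimes f_y$ and $f_{x'}\otimes f_{y'}$, with an error of class 4. In other words, the embedded $\lambda W$ equals $V^0\Pi$ up to class 4.

The commutator $[V^0,\Pi]$ is of class 4 by Eq. (12). The short-range remainder $v-\lambda W$, extended by zero to symmetric pairs, is also of class 4 (Appendix B). Hence

$$
\hat v\equiv v+(1-\Pi)V^0(1-\Pi)=V^0+k,\qquad k\ \text{of class 4}.
$$

We define the single-species lattice Hamiltonian

$$
K=\frac12\sum_{x\ne y}V^0_{xy}n_xn_y+\frac12\sum k(x,y;x',y')\psi_x^\dagger\psi_y^\dagger\psi_{y'}\psi_{x'}+M\sum(1-P)_{xx'}\psi_x^\dagger\psi_{x'} ,\tag{13}
$$

with a constant $M$ to be chosen. On band states, its expectation value is the intra-valley energy. The terms that contain a given site have total norm at most $C(1+M)$. Taking $M=0$ shows that $E(N_\phi)\le CN_\phi$.

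We need two standard relations. Since $v\ge0$, tracing out particles shows that $E(m)/[m(m-1)]$ is nondecreasing for $m\ge2$. Particle-hole conjugation and rotation invariance give

$$
E(m)=E(N_\phi-m)+(2m-N_\phi)E(N_\phi)/N_\phi .
$$

As $E$ is nondecreasing, it follows that

$$
E(m+1)-E(m)\le 2E(N_\phi)/N_\phi\le M,\tag{14}
$$

which fixes an absolute constant $M\ge1$.

The term added to $v$ in $\hat v$ is nonnegative. On states with $m$ particles in the band and $m'$ outside it, we therefore have $K\ge E(m)+Mm'$. Combining this with Eqs. (4) and (14) gives

$$
K\ge E(N)+\min\{\mu(\mathcal N-N),\,M(\mathcal N-N)\}\tag{15}
$$

on the entire lattice Fock space, where $\mathcal N$ is the total particle number.

### C. Inter-valley interaction

For opposite chiralities, a contact interaction controls an exclusion zone much wider than $l_B$. Appendix A proves that, for $A\ge2$,

$$
Ae^{-\kappa r}\le e^{C\ln^2A}\,\Delta+(1+r^2)^{-2}\qquad\text{on }\mathfrak h\otimes\bar{\mathfrak h}.\tag{16}
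$$

Let $\ell\ge1$ and $U=C_2\ell^2$, where the absolute constant $C_2$ will be fixed in Sec. IV C. For $\Phi\in\mathfrak h\otimes\bar{\mathfrak h}$, Eq. (9) and the Cauchy–Schwarz inequality bound the lattice amplitudes by

$$
|\Phi_{xy}|^2\le C\iint e^{-\kappa(|x-s|+|y-t|)}|\Phi(s,t)|^2\,ds\,dt .
$$

Sum this over $|x-y|\le5\ell$ and multiply by $U$. The result is at most the expectation value of $Ae^{-\kappa r}$, with $\ln A=O(\ell)$. We then apply Eq. (16). Its last term is of class 4, as is the difference between $\lambda W$ and $V^0\Pi$, which now contains one projector for each valley.

By Eq. (11), there is thus a constant $C_3$ such that, if $\ln g\ge C_3\ell^2$, every two-valley band state satisfies

$$
\langle H\rangle\ge\langle K_++K_-+G\rangle,\qquad
G=\sum_{x,y}\left[V^0_{xy}-CD_{xy}^{-4}+U\,\mathbf 1_{|x-y|\le5\ell}\right]n_x^+n_y^- .\tag{17}
$$

Here $K_+$ is $K$ acting on valley $+$, and $K_-$ is the complex conjugate $\bar K$ acting on valley $-$. The constant $C$ in $G$ does not depend on $C_2$. From now on we set $\ell=(\ln g/C_3)^{1/2}$.

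## IV. ENERGY OF A VALLEY DOMAIN WALL

We now prove Theorem 1. Starting from a state with both valleys occupied, we measure the position of the domain wall. We then time-reverse one side and fill the wall with particles. This produces a single-species state, to which Eq. (15) applies. The measurement is only a device for constructing this trial state.

### A. Geometry of the wall

Choose a maximal $\ell$-separated set of points on the sphere, and call their Voronoi cells *blocks*. Each site is assigned to one block containing it. A block lies within distance $\ell$ of its center and contains the ball of radius $\ell/2$. It has at most $C\ell^2$ sites and perimeter at most $C\ell$.

Two blocks are *adjacent* if their centers are within $3\ell$. Each block has a bounded number of neighbors, and touching blocks are adjacent. Nonadjacent blocks are more than $\ell$ apart.

Let $Z$ be a lattice configuration with both valleys occupied. We divide the blocks into four sets.

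- $\Gamma_{\rm c}$ consists of the blocks containing a particle that has a particle of the other valley in the same or an adjacent block.
- $\Gamma_{\rm e}$ is the union of those connected clusters of empty blocks that are adjacent to particles of both valleys.
- Every remaining occupied block contains only one valley, and every remaining empty cluster is adjacent to only one valley. We assign them to $\Lambda_+$ or $\Lambda_-$ accordingly.

The wall is $\Gamma=\Gamma_{\rm c}\cup\Gamma_{\rm e}$, and $|\Gamma|$ is its number of blocks. We write $\omega(Z)=(\Lambda_+,\Lambda_-,\Gamma_{\rm c},\Gamma_{\rm e})$, and use the same symbols for the corresponding sets of sites. Empty regions inside a domain are not counted as wall. This is what keeps the errors below from growing with the area.

By construction, the particles of valley $\pm$ lie in $\Lambda_\pm\cup\Gamma_{\rm c}$, and no block of $\Lambda_+$ is adjacent to one of $\Lambda_-$. In particular, $\Gamma$ is nonempty, and the boundary of $\Lambda_-$ has length at most $C\ell|\Gamma|$. We need three further properties.

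*(i) The wall is unaffected by motion inside a domain.* Call a block of $\Lambda_+$ *interior* if all its neighbors belong to $\Lambda_+$. Redistributing $+$ particles among interior blocks leaves $\omega$ unchanged.

Indeed, interior blocks have no $-$ particle in or next to them, so $\Gamma_{\rm c}$ is unchanged. The empty clusters adjacent to $-$ particles lie in $\Gamma_{\rm e}\cup\Lambda_-$. They neither contain nor neighbor an interior block, so they keep their extent and their neighbors. No new such cluster appears, because no block next to a $-$ particle has changed. Thus $\Gamma_{\rm e}$ and $\Lambda_-$ are unchanged, and $\Lambda_+$ is the remainder. The same holds with the valleys exchanged.

*(ii) The wall is long:*

$$
|\Gamma|\ge c\left(1+\sqrt{N_{\min}}/\ell\right).\tag{18}
$$

If $\Gamma_{\rm c}$ contains at least $N_{\min}/2$ sites, then $|\Gamma|\ge\max\{1,cN_{\min}/\ell^2\}$, which implies Eq. (18). Otherwise $\Lambda_+$ and $\Lambda_-$ each contain at least $N_{\min}/2$ sites, and so have area at least $cN_{\min}$. The isoperimetric inequality on the sphere then gives $\ell|\Gamma|\ge c\sqrt{N_{\min}}$.

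*(iii) Tails across the wall are summable.* For $x\in\Lambda_+$, define $\varepsilon_x=\big(\sum_{y\in\Lambda_-}D_{xy}^{-8}\big)^{1/3}$. Then

$$
\sum_{x\in\Lambda_+,\;y\in\Lambda_-}D_{xy}^{-4}\le C|\Gamma|,\qquad \sum_{x\in\Lambda_+}\varepsilon_x\le C|\Gamma| .\tag{19}
$$

To see this, let $m_\rho(x)$ count the sites of $\Lambda_-$ within distance $\rho\ge\ell$ of $x$. By Crofton's formula [19], the pairs of points within distance $5\rho$ whose connecting geodesic crosses a curve of length $s$ have measure at most $C\rho^3s$. Apply this to the boundary of $\Lambda_-$. Since a block has at most a constant times its area in sites, we obtain

$$
\sum_{x\in\Lambda_+}m_\rho(x)\le C\rho^3\ell|\Gamma| .
$$

All pairs in Eq. (19) are more than $\ell$ apart, so summing over $\rho=2^j\ell$ proves the first bound.

A site with $m_\rho(x)>0$ lies within $\rho$ of the wall, and there are at most $C\rho^2|\Gamma|$ such sites. Subadditivity of the cube root and Hölder's inequality give the second bound:

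$$
\sum_x\varepsilon_x\le C\sum_{\rho=2^j\ell}\rho^{-8/3}\,(\rho^3\ell|\Gamma|)^{1/3}(\rho^2|\Gamma|)^{2/3}
=C|\Gamma|\sum_{j\ge0}2^{-j/3}.
$$

### B. Cost of locating the wall

Let $\Psi$ be a normalized band state in a sector with $N_{\min}\ge1$. We first measure $\omega$ projectively. Given $\omega$, we then measure, for each $x\in\Lambda_+$, the potential

$$
\phi_x=\sum_{y\in\Lambda_-}V^0_{xy}n_y^-
$$

with independent Gaussian noise of standard deviation $\varepsilon_x$. The Kraus operator for readings $\{s_x\}$ is

$$
\prod_{x\in\Lambda_+}(2\pi\varepsilon_x^2)^{-1/4}\exp\left[-(s_x-\phi_x)^2/4\varepsilon_x^2\right].
$$

This step is omitted if $\Lambda_+$ or $\Lambda_-$ is empty.

The second measurement is needed because the sum of $D_{xy}^{-3}$ across a long wall exceeds its length by a logarithmic factor. It replaces the dipolar coupling by a classical signal, in the spirit of Ref. [20]. We estimate the cost of both measurements as in the IMS localization formula [21].

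Let $\mathbb E$ denote the average over outcomes, and $\langle\cdot\rangle'$ the expectation value in the normalized state after measurement. Averaging over outcomes multiplies the density-matrix element between $Z$ and $Z'$ by

$$
F(Z,Z')=\mathbf 1_{\omega(Z)=\omega(Z')}\exp\Big[-\sum_{x\in\Lambda_+}\frac{[\phi_x(Z)-\phi_x(Z')]^2}{8\varepsilon_x^2}\Big].
$$

Diagonal operators such as $G$ are unaffected. Since $F$ is symmetric and lies in $[0,1]$, the mean change of $\mathcal K=K_++K_-$ is at most

$$
\sum_Z|\Psi(Z)|^2\sum_{Z'}|\mathcal K(Z,Z')|\,[1-F(Z,Z')] .\tag{20}
$$

We show that the inner sum is at most $C\ell|\Gamma(Z)|$.

Each off-diagonal term of $\mathcal K$ makes one or two particles of the same valley hop. A hop $x\to x'$ carries a factor $e^{-\kappa|x-x'|}$. By Eq. (10), summing over the other hop of a two-particle term costs only a constant. Call a hop *safe* if it stays within one block, or if it joins two interior blocks of the particle's own domain. By property (i), terms made of safe hops preserve $\omega$.

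For terms containing an unsafe hop, we use $1-F\le1$. Let $\Xi$ be the union of the boundaries of the wall blocks and their neighbors. It can be covered by $C\ell|\Gamma|$ unit balls. The geodesic of an unsafe hop meets $\Xi$, for one of two reasons:

- The hop starts in a noninterior block and leaves it. That block belongs to the wall or is adjacent to it.
- The hop starts in an interior block and leaves the union of interior blocks. It then meets the boundary of a noninterior block of the same domain, which is adjacent to the wall.

Hence $|x-x'|\ge{\rm dist}(x,\Xi)$, and these terms contribute at most

$$
C\sum_xe^{-\kappa\,{\rm dist}(x,\Xi)/2}\le C\ell|\Gamma| .
$$

A safe hop $y\to y'$ changes the $\phi_x$ only if it moves a $-$ particle with both ends in $\Lambda_-$. Using $1-e^{-t}\le t$ and Eq. (12), we bound the contribution of terms made of safe hops by

$$
C\sum_{x\in\Lambda_+}\sum_{y,y'\in\Lambda_-}e^{-\kappa|y-y'|}\frac{(V^0_{xy}-V^0_{xy'})^2}{\varepsilon_x^2}
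\le C\sum_{x\in\Lambda_+}\varepsilon_x^{-2}\sum_{y\in\Lambda_-}D_{xy}^{-8}
=C\sum_{x\in\Lambda_+}\varepsilon_x .
$$

This is at most $C|\Gamma|$ by Eq. (19). Together with Eq. (17), we obtain

$$
\langle H\rangle_\Psi\ge\mathbb E\left[\langle K_++K_-+G\rangle'-C\ell|\Gamma|\right].\tag{21}
$$

The measurement also makes the remaining dipolar correlations small. For a given outcome, $s_x$ is a number and $0\le n_x^+\le1$. The covariance of $n_x^+$ and $\phi_x$ is therefore bounded in modulus by $\langle|\phi_x-s_x|\rangle'$. Given $\omega$, this has mean at most $\varepsilon_x$. Thus

$$
\mathbb E\sum_{x\in\Lambda_+}\left|\langle n_x^+\phi_x\rangle'-\langle n_x^+\rangle'\langle\phi_x\rangle'\right|\le C\,\mathbb E|\Gamma| .\tag{22}
$$

### C. Removing the wall

Fix an outcome. Let $\sigma_\pm$ be the reduced state of valley $\pm$ on the sites of $\Lambda_\pm$. Each commutes with the particle number in its region, because $N_\pm$ are fixed. Let $K_\Omega$ denote the sum of the terms of Eq. (13) whose sites all lie in $\Omega$, and put

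$$
\mathcal E=\langle K_{\Lambda_+}\rangle_{\sigma_+}+\langle\bar K_{\Lambda_-}\rangle_{\sigma_-}.
$$

All terms are normal ordered. A term of $K_\pm$ thus has zero expectation value unless its sites lie in $\Lambda_\pm\cup\Gamma_{\rm c}$. The terms touching $\Gamma_{\rm c}$ have total norm at most $C\ell^2|\Gamma_{\rm c}|$. Moreover, there are at least $|\Gamma_{\rm c}|/2$ opposite-valley pairs within distance $5\ell$. Using $V^0\ge0$ and Eq. (19), we find

$$
\langle K_++K_-+G\rangle'\ge\mathcal E+\sum_{x\in\Lambda_+}\langle n_x^+\phi_x\rangle'+\left(\tfrac12U-C\ell^2\right)|\Gamma_{\rm c}|-C|\Gamma| .\tag{23}
$$

We next prepare the particles that will fill the wall. Let $\eta=C_4\mu^{-1/3}$, with $C_4$ large. The hypothesis of Theorem 1 means that $\ell\mu^{5/3}$ exceeds a constant, which we may take as large as we wish. In particular, $\eta\le\ell/4$.

In each block of $\Gamma_{\rm e}$, choose a maximal $\eta$-separated set of sites $z$ within $\ell/4$ of the center. Their total number satisfies

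$$
N_{\rm ins}\ge c\,\ell^2\eta^{-2}|\Gamma_{\rm e}| .\tag{24}
$$

Let $\chi_z$ be the normalized restriction of the vector $(P_{xz})_x$ to $|x-z|\le\eta/3$. These orbitals have disjoint supports, which lie at least $\ell/6$ from $\Lambda_+\cup\Lambda_-$. Equation (9) gives $\|(1-P)\chi_z\|^2\le Ce^{-\kappa\eta}$. Let $\tau$ be their Slater determinant on the sites of $\Gamma$.

The trial state is the single-species product state

$$
\sigma=\sigma_+\otimes\bar\sigma_-\otimes\tau ,
$$

where the bar denotes complex conjugation in the occupation basis. It is a well-defined fermionic state, since its factors are even and occupy disjoint sets of sites. Only terms of $K$ that conserve the particle number in each of the three regions contribute to its energy. They are of four kinds.

1. Terms within $\Lambda_+$ or within $\Lambda_-$ give exactly $\mathcal E$.
2. Diagonal terms between $\Lambda_+$ and $\Lambda_-$ give $\sum_{x\in\Lambda_+}\langle n_x^+\rangle'\langle\phi_x\rangle'$.
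3. In the remaining terms that avoid $\Gamma$, both the created and the annihilated pair have one site in each domain. These terms come from $k$, and contribute at most $C|\Gamma|$ by Eqs. (11) and (19).
4. Among the terms touching $\Gamma$, the one-body terms give at most $Ce^{-\kappa\eta}N_{\rm ins}$. In the two-body terms, both pairs contain a site of $\Gamma$. Equation (11) with $p=3$ bounds them by $C(\eta^{-3}+\ell^{-1})N_{\rm ins}$. The two contributions come from other inserted particles and from the domains, respectively. Two sites in the same orbital $\chi_z$ are never occupied together.

By our choices of $\eta$ and $\ell$, the fourth kind contributes at most $\mu N_{\rm ins}/2$. Therefore

$$
\langle K\rangle_\sigma\le\mathcal E+\sum_{x\in\Lambda_+}\langle n_x^+\rangle'\langle\phi_x\rangle'+C|\Gamma|+\tfrac12\mu N_{\rm ins}.\tag{25}
$$

The only particles discarded in forming $\sigma$ are those in $\Gamma_{\rm c}$. Its particle number is thus at least $N+N_{\rm ins}-C\ell^2|\Gamma_{\rm c}|$, and Eq. (15) gives

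$$
\langle K\rangle_\sigma\ge E(N)+\mu N_{\rm ins}-C\ell^2|\Gamma_{\rm c}| .\tag{26}
$$

Combining Eqs. (21)–(26), we arrive at

$$
\langle H\rangle_\Psi-E(N)\ge\mathbb E\left[c\mu^{5/3}\ell^2|\Gamma_{\rm e}|+\left(\tfrac12C_2-C\right)\ell^2|\Gamma_{\rm c}|-C\ell|\Gamma|\right].\tag{27}
$$

The constants $c$ and $C$ here do not depend on $C_2$. We fix $C_2$ so that $C_2/2-C\ge1$. We then choose $C_0$ so large that the last term is at most half the sum of the other two. The right-hand side is then at least $c\mu^{5/3}\ell^2\,\mathbb E|\Gamma|$. Inserting Eq. (18) and $\ell^2=\ln g/C_3$ proves Theorem 1. ∎

## V. VALLEY-POLARIZED GROUND STATES

### A. Dipolar interaction

We first verify condition (4) for $v=r^{-3}$. Partition the sphere into at most $N/2$ cells of diameter at most $CR/\sqrt N$. Every configuration of $N$ points has at least $N/2$ pairs that share a cell, so $E(N)\ge cN\nu^{3/2}$. For $m\ge N$,

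$$
E(m)\ge\frac{m(m-1)}{N(N-1)}E(N)\ge E(N)+\frac{2E(N)}{N}(m-N).
$$

Condition (4) therefore holds with $\mu=c\nu^{3/2}\le1$. Theorem 1 with $g=1/a-3/2$ gives Eq. (6).

It follows that the entire spectrum below $E(N)+c_1\nu^{5/2}L$ consists of two copies of the polarized spectrum. The latter does not depend on $a$, while this energy window grows without bound as $a\to0$. Any polarized gap that stays bounded as $N\to\infty$, such as those extrapolated in Ref. [4], is thus the gap of the full two-valley system for small enough $a$. States with equal valley populations, including fractional topological insulators, lie above the ground state by at least a constant times $\sqrt N$.

### B. Size of the valley-flip gap

To prove Eq. (7), we dig a hole in the polarized liquid and place a $-$ particle in it. Let $m=\lceil L/\ln(5/4)\rceil$, and let $T$ project onto the $m$ orbitals nearest the north pole.

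Let $k_s$ be the coherent orbital at a point $s$, and let $|s|$ be the distance of $s$ from the pole. The weights of $k_s$ in the orbital basis are binomial, with mean between $|s|^2/4$ and $|s|^2/2$. The exponential Markov inequality gives

$$
\|Tk_s\|^2\le\min\{1,\,2^me^{-|s|^2/8}\},\qquad
\|(1-T)k_s\|^2\le(4/5)^me^{|s|^2/8}.\tag{28}
$$

Start from a polarized ground state with $N-1+m\le N_\phi$ particles. By Eq. (14), its energy is at most $E(N)+Mm$. Now empty the $m$ orbitals. In the expansion of $v$ in the orbitals $f_x$, this replaces each $f_x$ by $(1-T)f_x$. The kernel is of class 3, and a fermion operator for an orbital $f$ has norm $\|f\|$. The energy therefore changes by at most

$$
C\sum_x\|Tf_x\|\le C\int\|Tk_s\|\,ds\le Cm .
$$

Next, trace out further particles until exactly $N-1$ remain. This does not raise the energy, and it leaves the hole empty.

Finally, add a $-$ particle in the coherent orbital at the pole. Its density is at most $e^{-|s|^2/4}/2\pi$, while the $+$ density is at most $\|(1-T)k_s\|^2/2\pi$. The part of $u$ with $r>1$ contributes at most $C$. The part with $a<r\le1$ has integral at most $2\pi/a$, and by Eq. (28) it contributes at most $Ca^{-1}(4/5)^m\le C$. The total energy is at most $E(N)+CL$, which completes the proof of Theorem 2. ∎

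At any fixed filling $0<\nu<1$, the valley-flip gap of a large system thus grows as $\ln(l_B/a)$. This is much slower than the leading inter-valley pseudopotential, which grows as $l_B/a$.

### C. Laughlin state

Let $H_1=\sum_{i<j}P^{(1)}_{ij}$ act on the Fock space of one valley, with $q=3(N-1)$ and $N$ sufficiently large. We use three known facts.

- **(a)** $H_1$ has no zero mode with more than $N$ particles. Its only $N$-particle zero mode is the Laughlin state [13,17].
- **(b)** The gap above this state in the $N$-particle sector is at least $1/5$. This is Corollary 1.2 of Ref. [12], which improves the bound of Ref. [11].
- **(c)** There are operators $J_y$, each removing at most a fixed number $p$ of particles, such that
$$
\int J_y^\dagger J_y\,dy=H_1,\qquad \int J_y^\dagger H_1J_y\,dy\le H_1^2-\gamma H_1 .
$$
The constants $p$ and $\gamma>0$ do not depend on $N$. This is the local energy descent theorem of Ref. [13].

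As noted in Ref. [13], (c) implies a uniform energy cost for excess particles (see also Ref. [22]). We include the deduction. Let $\varphi$ be a joint eigenvector of $H_1$ and $\mathcal N$, with eigenvalues $e$ and $m$, that minimizes $H_1-\mu\mathcal N$. Using the vectors $J_y\varphi$ as trial states gives

$$
(e-\mu m)\,e\le e^2-\gamma e-\mu(m-p)\,e .
$$

For $\mu<\gamma/p$, this forces $e=0$, and then $m\le N$ by (a). Hence $H_1\ge\mu(\mathcal N-N)$, which is condition (4) with an absolute constant $\mu$.

Now apply Theorem 1 with $\lambda=0$ and $u=g_0\Delta$, and call this Hamiltonian $H^{(0)}$. For a sufficiently large absolute constant $g_0$, every unpolarized sector has energy at least $1/5$ and at least $c_2\sqrt{N_{\min}}$. The two polarized sectors are covered by (a) and (b).

For arbitrary $g>0$ and $u\ge g\Delta$, positivity of the interactions gives

$$
H\ge\min\{1,g/g_0\}\,H^{(0)} .
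$$

Both polarized Laughlin states remain zero modes of $H$, so Theorem 3 follows. ∎

The opposite chirality of the valleys is essential. For parallel fields, a contact interaction vanishes on every pair state with nonzero relative angular momentum. There are then unpolarized zero modes at filling $1/3$, and Theorem 3 fails.

### D. Experimental parameters

We have not evaluated the constants, and the threshold in Theorem 2 is very conservative. It does not certify the value $a/l_B\approx1/4$ considered in Ref. [4]. Theorem 3 does cover the inter-valley interaction at that value, since it allows any $g>0$. However, it omits the higher intra-valley pseudopotentials, the largest of which is about $1/8$ of the leading one [4]. We have not proved that the polarized sector remains gapped when these are restored. All our statements concern the projected model (1), without Landau-level mixing or valley-converting processes.

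## VI. SUMMARY AND OUTLOOK

We have proved that dipolar fermions in two zeroth Landau levels of opposite chirality are fully valley-polarized at every fixed filling, for small $a/l_B$ and arbitrary system size. The contact repulsion opens a corridor of width at least of order $l_B\sqrt{\ln(l_B/a)}$ between valley domains. Keeping it open costs work against the pressure of the liquid, and this cost exceeds the energy that correlations across the wall can supply. The valley-flip gap is of order $\ln(l_B/a)$ in dipolar units. With the leading intra-valley pseudopotential, the same argument extends the single-valley Laughlin gap to the full time-reversal-symmetric model, for any contact repulsion.

It remains to obtain realistic constants, to prove the polarized gap for the untruncated dipolar interaction, and to treat $\nu\to0$ at fixed $a$. Equation (27) is a zero-temperature Peierls estimate, and a thermal version of it would address valley order at finite temperature.

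## APPENDIX A: ESTIMATES ON PSEUDOPOTENTIALS

A rotation-invariant inter-valley potential $V$ is diagonal in the pair angular momentum $I=0,\dots,q$. Its eigenvalues were computed in Sec. III B of Ref. [4]. With $w=r^2/2N_\phi$, they take the form

$$
V_I=N_\phi\Delta_I(N_\phi)\sum_{k=0}^I\frac{(I+k)!}{(k!)^2(I-k)!}\int_0^1w^k(1-w)^{q-k}\,V\,dw ,\tag{A1}
$$

where

$$
\Delta_I(n)=\prod_{j=1}^I\frac{n-j}{n+j}.
$$

The contact interaction contributes only to $k=0$, and has eigenvalues $\Delta_I\equiv\Delta_I(N_\phi)$.

For $V\ge0$, every term of Eq. (A1) is nonnegative. Apply this to $V=r^{-3}\mathbf 1_{a<r\le1}$, keep only $k=0$, and use $(1-w)^q\ge1-r^2/2$. This gives

$$
V_I\ge\Delta_I\int_a^1\left(r^{-2}-\tfrac12\right)dr\ge\left(\frac1a-\frac32\right)\Delta_I ,
$$

which proves that Eq. (2) belongs to the class (3). The numerical regularization of Ref. [4] replaces the $k=0$ term by $\Delta_I/a$ and leaves the others uncut. Since the $k=0$ term of $W$ is at most $\Delta_I$, the same inequality holds.

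We now prove Eq. (16). Put $t=I(I+1)/N_\phi\le q$. For $V=(1-w)^m$, the integrals in Eq. (A1) are beta functions, and the Chu–Vandermonde identity gives

$$
\left[(1-w)^m\right]_I=\frac{N_\phi}{N_\phi+m}\,\frac{\Delta_I(N_\phi)}{\Delta_I(N_\phi+m)} .\tag{A2}
$$

We need three estimates.

First, the case $m=1$ yields

$$
[r^2]_I=\frac{2N_\phi\,[N_\phi+1+I(I+1)]}{(N_\phi+1)^2}\le2+2t .
$$

By Jensen's inequality,

$$
\left[(1+r^2)^{-2}\right]_I\ge(3+2t)^{-2}.\tag{A3}
$$

Second, let $h(x)=\ln[(1+x)/(1-x)]$. Its power series shows that $h(x)-h(x/2)\ge x$ for $0\le x<1$. Equation (A2) with $m=N_\phi$ is therefore at most $e^{-t/2}$. For $r^2\le t/4$, we have $(1-w)^{N_\phi}\ge e^{-t/4}$. Hence $e^{-\kappa r}\le e^{-\kappa\sqrt t/2}+e^{t/4}(1-w)^{N_\phi}$ pointwise, and

$$
\left[e^{-\kappa r}\right]_I\le e^{-\kappa\sqrt t/2}+e^{-t/4}.\tag{A4}
$$

Third, $-\ln\Delta_I=\sum_{j\le I}h(j/N_\phi)$ and $t=\sum_{j\le I}2j/N_\phi$. Since $h(x)/x$ increases, the ratio $-\ln\Delta_I/t$ increases with $I$. At $I=q$ we have $t=q$ and $\Delta_q^{-1}=\binom{2q+1}{q}\le4^q$. Consequently,

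$$
\Delta_I\ge4^{-t}.\tag{A5}
$$

If $\sqrt t\ge C\ln A$, Eqs. (A3) and (A4) give $A[e^{-\kappa r}]_I\le[(1+r^2)^{-2}]_I$. Otherwise, Eq. (A5) gives

$$
A[e^{-\kappa r}]_I\le A\le A\,4^t\Delta_I\le e^{C\ln^2A}\Delta_I .
$$

This proves Eq. (16).

## APPENDIX B: CONSTRUCTION OF LOCALIZED ORBITALS

Let $k_s$ be the normalized coherent orbital at $s$, and let $e_s$ be the next orbital about the same axis. Wave functions are given by $\varphi(s)=\langle k_s|\varphi\rangle/\sqrt{2\pi}$. With $w=|s-t|^2/2N_\phi$,

$$
\int|k_s\rangle\langle k_s|\frac{ds}{2\pi}=1,\qquad
|\langle k_s|k_t\rangle|^2=(1-w)^q,\qquad
|\langle e_s|k_t\rangle|^2=qw(1-w)^{q-1}.\tag{B1}
$$

Both overlaps are at most $Ce^{-c|s-t|^2}$. The covariant derivative of $k_s$ along a unit vector is a multiple of $e_s$, with a coefficient of modulus $\sqrt q/2R\le1$.

Let $\Lambda$ be a maximal $\delta$-separated set, and let $A_x$ be the areas of its Voronoi cells, which are of order $\delta^2$. Define

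$$
S=\sum_{x\in\Lambda}\frac{A_x}{2\pi}|k_x\rangle\langle k_x| .
$$

Comparing this sum with the integral in Eq. (B1), cell by cell, and using the derivative bound gives

$$
|\langle k_s|S-1|k_t\rangle|\le C\delta\,e^{-c|s-t|^2}.
$$

The norm

$$
\|B\|_*=\sup_s\int e^{|s-t|}\,|\langle k_s|B|k_t\rangle|\,\frac{dt}{2\pi}
$$

is submultiplicative, and it bounds the operator norm for Hermitian $B$. Fix the absolute constant $\delta$ so that $\|S-1\|_*\le1/2$. The binomial series then gives $\|S^{-1/2}\|_*\le C$. Set

$$
f_x=(A_x/2\pi)^{1/2}S^{-1/2}k_x .
$$

These orbitals resolve the identity, and $\|f_x\|\ge c$. Inserting the resolution (B1) shows that $|\langle k_s|f_x\rangle|$ and $|\langle e_s|f_x\rangle|$ are at most $Ce^{-|s-x|}$. This proves Eq. (9), together with the same decay for the covariant derivative of $f_x$.

It remains to bound the short-range intra-valley interaction. The derivative estimate gives, for $|s-t|\le1$,

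$$
|f_x(s)f_y(t)-f_y(s)f_x(t)|\le C|s-t|\,e^{-\kappa(|s-x|+|s-y|)} .
$$

Two factors of $|s-t|$ make $r^{-3}$ integrable. The antisymmetrized matrix elements of $r^{-3}\mathbf 1_{r\le1}$ are therefore at most

$$
C\int e^{-\kappa(|s-x|+|s-y|+|s-x'|+|s-y'|)}\,ds .
$$

The same bound holds for $P^{(1)}$, because Schur's lemma gives

$$
P^{(1)}=\frac{2q-1}{2\pi N_\phi}\int|k_s\wedge e_s\rangle\langle k_s\wedge e_s|\,ds .
$$

These matrix elements decay exponentially in the diameter of $\{x,y,x',y'\}$. Hence $v-\lambda W$ is of class 4.
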